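\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Mass and zeros of Poincar\'e series of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_{k,m}$ be the Poincar\'e series of weight $k$ and index $m$ for the
modular group. Kimmel asked whether its mass becomes equidistributed whenever
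$m/k\to\infty$, proved this for $m\leq k^{3/2-\epsilon}$, and asked whether
equidistribution persists past $k^{3/2}$. We show that it does persist, at
least up to $m=k^{17/11-\epsilon}$, but that the answer to the general question
is negative. In fact, every reflection invariant probability measure on the
modular surface is a limit of masses of Poincar\'e series, and also a limit of
their zero distributions.

The first result comes from cancellation among the self-intersections of a long
closed horocycle. The second comes from showing that in each weight the
normalized Poincar\'e series are dense in the unit sphere of real cusp forms.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma=\PSL(2,\Z)$, let $\Gamma_\infty$ be its subgroup of translations,
and for even $k\geq4$ let $S_k$ be the space of cusp forms of weight $k$ for
$\Gamma$. This space is spanned by the Poincar\'e series
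\[
P_{k,m}(z)=\sum_{\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)
\in\Gamma_\infty\backslash\Gamma}\frac{e(m\gamma z)}{(cz+d)^k},\qquad m\geq 1,
\]
where $e(z)=e^{2\pi iz}$ and $z=x+iy$ lies in the upper half-plane $\HH$.

Write $X=\Gamma\backslash\HH$, $\overline X=X\cup\{\infty\}$ and
$d\mu=dx\,dy/y^2$. A nonzero $f\in S_k$ gives rise to two probability measures
on $\overline X$. One is its mass
\[
d\mu_f=\frac{y^k|f(z)|^2\,d\mu}{\ip ff},\qquad
\ip fg=\int_X y^kf\bar g\,d\mu ,
\]
and the other is the normalized counting measure $\nu_f$ of its zeros (see
\S~\ref{sec:zeros}). We say that a sequence of measures is equidistributed if
it converges weakly to $\frac3\pi\mu$. We are concerned with the behaviour of
these two measures for $f=P_{k,m}$ as $k\to\infty$.

For Hecke eigenforms the mass is equidistributed, by a theorem of Holowinsky
and Soundararajan \cite{HS}, and Rudnick \cite{Ru05} showed that
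equidistribution of the mass implies that of the zeros. For Poincar\'e series
the picture depends on the size of the index. Rankin \cite{Ra82} proved that
all but $m+O(1)$ of the zeros in the fundamental domain lie on the unit circle.
When $m\sim\alpha k$, Kimmel \cite{Ki1} found a positive proportion of them on
the line $x=1/2$. In \cite{Ki2} he posed the following question:
\begin{quote}
\emph{Is the mass of $P_{k,m}$ equidistributed whenever $m/k\to\infty$?}
\end{quote}
He proved that it is when $m\leq k^{3/2-\epsilon}$, and asked in particular
whether equidistribution continues for $m\gg k^{3/2}$. The exponent $3/2$ is
what Weil's bound for Kloosterman sums gives when applied term by term, and as
far as we know it has not been improved.

Our first result goes past this exponent.

\begin{thm}\label{thm:que}
Fix $\epsilon>0$. If $k\to\infty$, $m/k\to\infty$ and
$m\leq k^{17/11-\epsilon}$, then the mass and the zeros of $P_{k,m}$ are
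equidistributed.
\end{thm}

Our second result answers the general question in the negative, and determines
all the limits that occur. Since $P_{k,m}$ has real Fourier coefficients, its
mass and its zeros are invariant under the reflection $\iota(z)=-\bar z$. There
is no other constraint.

\begin{thm}\label{thm:limits}
Let $\nu$ be an $\iota$-invariant Borel probability measure on $\overline X$.
Then there are prime powers $m(k)$ and $m'(k)$, which may be taken to exceed
any prescribed function of $k$, such that the mass of $P_{k,m(k)}$ and the zero
distribution of $P_{k,m'(k)}$ both converge weakly to $\nu$ as $k\to\infty$.
\end{thm}

Thus the mass can concentrate at the point $i$, or on a symmetric closed
geodesic, or escape into the cusp. The indices involved are very large: in
\S~\ref{sec:example} we obtain escape of mass with $\log\log m\ll k^2$. We do
not determine where equidistribution first fails. In particular the range
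$k^{17/11}\leq m\leq k^2$ is left open.

For Theorem~\ref{thm:que} we use the fact that $P_{k,m}$ is concentrated along
a closed horocycle of length $4\pi m/k$. The error term is a sum over the
self-intersections of this horocycle, which we write down exactly in
\S~\ref{sec:horocycles}. The arithmetic part of the phase splits into one
factor for each of the two intersecting branches. Two applications of van der
Corput's differencing, one along each branch, remove both factors and leave a
long sum with a smooth phase. This is carried out in \S~\ref{sec:proof of prop}.

Theorem~\ref{thm:limits} rests on a statement in fixed weight. Let $S_k(\R)$ be
the space of cusp forms with real Fourier coefficients. In
\S~\ref{sec:prime powers} we prove:

\begin{thm}\label{thm:dense}
Suppose that $S_k\neq0$. For all $p$ in a set of primes of positive lower
density, and every $a_0\geq0$, the forms $P_{k,p^a}$ with $a\geq a_0$ are
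nonzero, and their normalizations $P_{k,p^a}/\|P_{k,p^a}\|$ are dense in the
unit sphere of $S_k(\R)$.
\end{thm}

The proofs of Theorems~\ref{thm:que} and \ref{thm:limits} are completed in
\S~\ref{sec:back}.

\section{Background on Poincar\'e series}

\subsection{Basic facts}
Write $k=12\ell+k'$ with $k'\in\{0,4,6,8,10,14\}$, so that $\dim S_k=\ell$. If
$f=\sum a_f(n)e(nz)\in S_k$, then
\begin{equation}\label{eq:petersson}
\ip f{P_{k,m}}=\frac{\Gamma(k-1)}{(4\pi m)^{k-1}}\,a_f(m).
\end{equation}
Let $f_1,\dots,f_\ell$ be the Hecke eigenforms with first coefficient $1$, and
denote their coefficients by $a_j(n)=\lambda_j(n)n^{(k-1)/2}$. They form an
orthogonal basis of $S_k(\R)$, so \eqref{eq:petersson} gives
\begin{equation}\label{eq:spectral}
P_{k,m}=\frac{\Gamma(k-1)}{(4\pi\sqrt m)^{k-1}}
\sum_{j=1}^\ell\lambda_j(m)\frac{f_j}{\ip{f_j}{f_j}} .
\end{equation}
By Deligne's bound \cite{De}, $\lambda_j(p)=2\cos\theta_j(p)$ with
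$\theta_j(p)\in[0,\pi]$. The Hecke relations then read
\begin{equation}\label{eq:chebyshev}
\lambda_j(p^a)=\frac{\sin\big((a+1)\theta_j(p)\big)}{\sin\theta_j(p)} .
\end{equation}

We also use Rankin's estimate \cite{Ra80} for the norm, in the form given in
\cite[\S 2]{Ki2}: for fixed $\epsilon>0$ and $1\leq m\leq k^{2-\epsilon}$,
\begin{equation}\label{eq:norm}
\ip{P_{k,m}}{P_{k,m}}\sim\frac{\Gamma(k-1)}{(4\pi m)^{k-1}},\qquad k\to\infty .
\end{equation}

\subsection{Zeros}\label{sec:zeros}
Let $\Delta$ be the modular discriminant, $E_{k'}$ the Eisenstein series (with
$E_0=1$) and $j$ the modular invariant. The formula
\begin{equation}\label{eq:faber}
f=\Delta^\ell E_{k'}\,F_f(j)
\end{equation}
gives a linear bijection between $S_k(\R)$ and the real polynomials of degree
at most $\ell-1$. Here $F_f$ is the Faber polynomial of $f$, see
\cite[\S 3]{Ru23}. We identify $\overline X$ with the Riemann sphere by means
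of $j$, so that $\iota$ becomes complex conjugation. The measure $\nu_f$ gives
weight $1/\ell$ to each root of $F_f$, counted with multiplicity, and the
remaining weight to $\infty$. This accounts for all zeros of $f$ except the
boundedly many contributed by $E_{k'}$.

For fixed $k$, both $\mu_f$ and $\nu_f$ depend continuously on $f\neq0$, and
they are unchanged when $f$ is multiplied by a nonzero scalar.

\section{Prime power indices}\label{sec:prime powers}

\subsection{Independence of the angles}
The principle that a large Galois image forces independence of Frobenius
eigenvalues goes back to Serre's work on Frobenius tori \cite{Se}; see also
\cite{Ko}. We give a direct proof of the case we need.

\begin{prop}\label{prop:angles}
Fix $k$ with $\ell\geq1$. For a set of primes $p$ of positive lower density,
the numbers $\pi,\theta_1(p),\dots,\theta_\ell(p)$ are linearly independent
over $\Q$.
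\end{prop}

\begin{proof}
Let $\TT$ be the ring generated by the Hecke operators on $S_k$. For a prime
$r$, Deligne's representation
$\Gal(\overline\Q/\Q)\to\GL_2(\TT\otimes\Q_r)$ is unramified outside $r$, and
a Frobenius element at $p\neq r$ has trace $T_p$ and determinant $p^{k-1}$.
Ribet \cite{Ri} proved that for all but finitely many $r$ its image is, in a
suitable basis, a subgroup of $\GL_2(\TT\otimes\Z_r)$ containing
$\SL_2(\TT\otimes\Z_r)$.

Let $K$ be the number field generated by all the $a_j(n)$. If $r$ is large and
splits completely in $K$, and $\mathfrak r$ is a prime of $K$ above $r$, then
$T_n\mapsto(a_j(n)\bmod\mathfrak r)_j$ identifies $\TT/r\TT$ with
$\FF_r^\ell$. We thus get a representation into $\GL_2(\FF_r)^\ell$ whose image
contains $\SL_2(\FF_r)^\ell$.

Choose $n_0\geq3$ so that every root of unity of degree at most $2$ over $K$
has order at most $n_0$. Take distinct primes $r_1,\dots,r_\ell>2n_0$ as above,
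and primes $\mathfrak r_i$ of $K$ above them. The groups
$\SL_2(\FF_{r_i})^\ell$ are perfect, so the commutator subgroup of
$\Gal(\overline\Q/\Q)$ maps onto each of them. No two of them have a simple
quotient in common, so by Goursat's lemma it maps onto their product.

By Chebotarev's theorem there is therefore a set of primes $p$ of positive
density for which the Frobenius matrix attached to $f_j$ modulo $\mathfrak r_i$
generates a nonsplit torus of $\SL_2(\FF_{r_i})$ if $i=j$, and is conjugate to
$\operatorname{diag}(2,1/2)$ if $i\neq j$. For such $p$ the algebraic integer
\[
D_j=a_j(p)^2-4p^{k-1}
\]
is a nonsquare modulo $\mathfrak r_j$, and a nonzero square modulo
$\mathfrak r_i$ for $i\neq j$. Hence no nonempty product of distinct $D_j$ is a
square in $K$. It follows that for each $j$ there is an automorphism of
$K(\sqrt{D_1},\dots,\sqrt{D_\ell})$ over $K$ which changes the sign of
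$\sqrt{D_j}$ and fixes the other square roots.

The number $\zeta_j=e^{2i\theta_j(p)}$ is the ratio of the two roots of
$t^2-a_j(p)t+p^{k-1}$. The automorphism just described inverts $\zeta_j$ and
fixes the other $\zeta_i$. So a relation $\prod_i\zeta_i^{n_i}=1$ with
$n_i\in\Z$ implies $\zeta_j^{2n_j}=1$ for each $j$. But $\zeta_j$ is not a root
of unity, since modulo a prime above $\mathfrak r_j$ it has order
$(r_j+1)/2>n_0$. Thus all $n_j$ vanish, which is the assertion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}
Take $p$ as in Proposition~\ref{prop:angles} and write $\theta_j=\theta_j(p)$.
As $\theta_j/\pi$ is irrational, $\lambda_j(p^a)$ never vanishes, and so
$P_{k,p^a}\neq0$. By Kronecker's theorem the points $((a+1)\theta_j)_j$ with
$a\geq a_0$ are dense in $(\R/2\pi\Z)^\ell$. By \eqref{eq:chebyshev}, the
closure of the set of vectors $(\lambda_j(p^a))_j$ then contains $[-1,1]^\ell$.
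Every ray from the origin contains a nonzero point of this cube, so the theorem
follows from \eqref{eq:spectral}. \qed

\subsection{An example}\label{sec:example}
Here is a counterexample to equidistribution with a bound on the index. Take
$p=3$ and $\theta_j=\theta_j(3)$. Hatada \cite{Ha} showed that
$a_j(p)\equiv1+p \pmod 8$ for odd $p$. Hence $4\mid a_j(3)$, and the rational
integer
\[
\prod_{j}\big(4\cdot3^{k-1}-a_j(3)^2\big)
=(4\cdot 3^{k-1})^\ell\prod_j\sin^2\theta_j
\]
is nonzero. By Dirichlet's box principle there is a multiple $a$ of $k$ with
\[
k\leq a\leq k\prod_j\Big\lceil\frac{2\pi k}{\sin\theta_j}\Big\rceil
\leq e^{O(k^2)}
\]
such that each $a\theta_j$ is within $(\sin\theta_j)/k$ of $2\pi\Z$. Then
\[
\lambda_j(3^a)=\cos a\theta_j+\cot\theta_j\sin a\theta_j=1+O(1/k).
\]
By \eqref{eq:spectral}, the normalizations of $P_{k,3^a}$ and $P_{k,1}$ differ
by $O(1/k)$ in norm.

By \eqref{eq:petersson} and \eqref{eq:norm}, the first Fourier coefficient of
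$P_{k,1}$ tends to $1$. Parseval's identity then shows that for fixed $Y\geq1$
the mass of $P_{k,1}$ in the region $y>Y$ is at least
\[
\frac{1+o(1)}{\Gamma(k-1)}\int_{4\pi Y}^\infty e^{-t}t^{k-2}\,dt=1+o(1).
\]
So for $m=3^a$ we have $m/k\to\infty$ and $\log\log m\ll k^2$, and all the mass
of $P_{k,m}$ escapes into the cusp.

\section{Intersections of horocycles}\label{sec:horocycles}

\subsection{Definitions}
Fix a compact interval $J\subset(0,\infty)$ and an integer $h$, and set
\begin{equation}\label{eq:test}
\psi(z)=\mathbf 1_J(y)e(hx),\qquad
\phi(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(\gamma z).
\end{equation}
Implied constants may depend on $J$ and $h$. Put
\[
T=\frac{4\pi m}{k},\quad L=\log k,\quad \omega=\frac L{\sqrt k},\quad
U=\Big[\frac{1-\omega}T,\frac{1+\omega}T\Big].
\]
In this section and the next we assume that $T\to\infty$ and $T\leq k^{6/11}$.

Let $V(t)=(Tt\,e^{1-Tt})^{k/2}$, so that $0<V\leq1$. Then
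\[
(eT)^{k/2}y^{k/2}P_{k,m}(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
W_\gamma(z),
\]
where
\[
W_\gamma(z)=V(\im\gamma z)\,e(m\re\gamma z)
\Big(\frac{cz+d}{|cz+d|}\Big)^{-k}.
\]
By \eqref{eq:norm}, the mass of $P_{k,m}$ is
$(1+o(1))\,\mathcal N^{-1}|\sum_\gamma W_\gamma|^2d\mu$, with
\begin{equation}\label{eq:N}
\mathcal N=\int_0^\infty V(t)^2\frac{dt}{t^2}
=\frac{Te^k\,\Gamma(k-1)}{k^{k-1}}\asymp\frac T{\sqrt k}.
\end{equation}

We have $V(t)\ll(Tt)^2$ for all $t$, and $V(t)\ll(Tt)^2e^{-L^2/7}$ for
$t\notin U$. Since $\sum_\gamma(\im\gamma z)^2\ll1$ for $y\in J$, we may
replace $W_\gamma$ by $W^\flat_\gamma=\mathbf 1_U(\im\gamma z)W_\gamma$ with
negligible error. Unfolding $\phi$, we get
\begin{equation}\label{eq:split}
\int_X\phi\,\Big|\sum_\gamma W_\gamma\Big|^2d\mu
=\mathcal M+\mathcal E+O(k^{-10}),
\end{equation}
where $\mathcal M$ and $\mathcal E$ are the sums of
\begin{equation}\label{eq:pair}
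\int_{\Gamma_\infty\backslash\HH}\psi\,W^\flat_{\gamma_1}
\overline{W^\flat_{\gamma_2}}\,d\mu
\end{equation}
over the pairs of cosets with $\gamma_1=\gamma_2$ and with
$\gamma_1\neq\gamma_2$, respectively.

The function $\phi$ is bounded, compactly supported on $X$ and continuous off a
null set. Folding and unfolding again, and using the equidistribution of long
closed horocycles \cite{Sa}, we find
\begin{equation}\label{eq:main}
\mathcal M=\int_UV(t)^2\int_0^1\phi(x+it)\,dx\,\frac{dt}{t^2}
=\Big(\frac3\pi\int_X\phi\,d\mu+o(1)\Big)\mathcal N .
\end{equation}

\subsection{Computation of the error term}
For large $T$ the intervals $J$ and $U$ are disjoint, so the identity coset
does not contribute to \eqref{eq:pair}. Let
$\gamma_i=\left(\begin{smallmatrix}a_i&*\\c_i&d_i\end{smallmatrix}\right)$ with
$c_i\geq1$, and put
\[
\xi_i=c_iz+d_i,\qquad y_i=\im\gamma_iz=\frac y{|\xi_i|^2},\qquad
C=c_1d_2-c_2d_1 .
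\]
The conditions $y\in J$ and $y_i\in U$ force $c_i\leq c_0\sqrt T$, with $c_0$
depending only on $J$. The cosets are distinct exactly when $C\neq0$.

Translating $z$ by $1$ has the same effect as adding $(c_1,c_2)$ to
$(d_1,d_2)$. We may therefore integrate over all of $\HH$ and let
$\mathbf d=(d_1,d_2)$ run over the group
\[
\mathcal D=\Z^2/\Z(c_1,c_2).
\]
With $g=\gcd(c_1,c_2)$, the homomorphism $C:\mathcal D\to g\Z$ is onto and
$g$-to-one.

We now use $y_1,y_2$ as coordinates. The map $z\mapsto w=\xi_1/\xi_2$ is a
hyperbolic isometry of $\HH$ onto the upper or lower half-plane, according to
the sign of $C$. Since $|w|^2=y_2/y_1$ and $\im w=Cy_2$, we have
\[
w=\sqrt{y_2/y_1}\,e^{i\vartheta},\qquad \sin\vartheta=\frac CQ,\qquad
Q=\frac1{\sqrt{y_1y_2}}\asymp T .
\]
So each pair $(y_1,y_2)$ with $Q>|C|$ corresponds to two values of $\vartheta$
modulo $2\pi$, which give the two intersection points of the horocycles
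$\im\gamma_iz=y_i$. In these coordinates
\[
d\mu=\frac{d|w|\,d\vartheta}{|w|\sin^2\vartheta}
=\frac1{|\sin2\vartheta|}\frac{dy_1\,dy_2}{y_1y_2}.
\]

From $C=c_1\xi_2-c_2\xi_1$ we obtain
\begin{equation}\label{eq:xi}
\frac1{\xi_1}=\frac{c_1/w-c_2}{C},\qquad \frac1{\xi_2}=\frac{c_1-c_2w}{C}.
\end{equation}
As $\gamma_iz=a_i/c_i-1/(c_i\xi_i)$, this gives
\[
\gamma_1z-\gamma_2z=\frac{a_1}{c_1}-\frac{a_2}{c_2}
+\frac1C\Big(\frac{c_1}{c_2}+\frac{c_2}{c_1}-w-\frac1w\Big).
\]
Therefore
\[
W_{\gamma_1}\overline{W_{\gamma_2}}
=V(y_1)V(y_2)\,e\Big(\frac{ma_1}{c_1}-\frac{ma_2}{c_2}\Big)e^{i\Phi(\vartheta)},
\]
where
\begin{gather}
\Phi(\vartheta)=\frac A{\sin\vartheta}-k\vartheta-B\cot\vartheta,
\label{eq:Phi}\\
A=\frac{2\pi m}Q\Big(\frac{c_1}{c_2}+\frac{c_2}{c_1}\Big),\qquad
B=2\pi m(y_1+y_2).\notag
\end{gather}
Writing $b_i=c_i\sqrt{y_i}$, we also get from \eqref{eq:xi} that
\[
z=-\frac{d_1}{c_1}+Z(\vartheta),\qquad
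Z(\vartheta)=\frac{\sin\vartheta}{b_1(b_1e^{-i\vartheta}-b_2)} .
\]
Here $\im Z=\sin^2\vartheta/|b_1e^{-i\vartheta}-b_2|^2=b_1^2|Z|^2$. Hence
$\psi(Z(\vartheta))\neq0$ implies
\begin{equation}\label{eq:support}
\big|c_2-c_1\sqrt{y_1/y_2}\big|\ll|\sin\vartheta|\sqrt T,\qquad
|Z(\vartheta)|\ll\frac{\sqrt T}{c_1}.
\end{equation}

Define $\alpha(d_1)=e((ma_1-hd_1)/c_1)$ and $\beta(d_2)=e(-ma_2/c_2)$, where
$a_id_i\equiv1\pmod{c_i}$, and extend these functions by zero to integers not
coprime to $c_1$ and $c_2$, respectively. They are periodic modulo $c_1$ and
$c_2$. We have arrived at the exact formula
\begin{equation}\label{eq:E}
\mathcal E=\iint_{U^2}V(y_1)V(y_2)\sum_{c_1,c_2\leq c_0\sqrt T}S(c_1,c_2)\,
\frac{dy_1\,dy_2}{y_1y_2},
\end{equation}
in which
\begin{equation}\label{eq:S}
S(c_1,c_2)=\sum_{\substack{\mathbf d\in\mathcal D\\0<|C|<Q}}
\alpha(d_1)\beta(d_2)
\sum_{\substack{\vartheta\bmod 2\pi\\ \sin\vartheta=C/Q}}
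\frac{\psi(Z(\vartheta))}{|\sin2\vartheta|}\,e^{i\Phi(\vartheta)} .
\end{equation}

Estimating trivially gives about $T^2$ for the sum in \eqref{eq:E}, which
recovers the range $m\leq k^{3/2-\epsilon}$. We save an additional factor
\[
\rho=\min\big(1,(k/T^3)^{1/14}\big).
\]

\begin{prop}\label{prop:sum}
Let $y_1,y_2\in U$, and suppose that the fractional part $\{Q\}$ is nonzero.
Then
\[
\sum_{c_1,c_2\leq c_0\sqrt T}|S(c_1,c_2)|\ll L^3\rho T^2+LT^{3/2}\{Q\}^{-1/2}.
\]
\end{prop}

\section{Proof of Proposition~\ref{prop:sum}}\label{sec:proof of prop}

The assumption $T\leq k^{6/11}$ will be used through the inequalities
\begin{equation}\label{eq:rho}
\rho\geq T^{-1/12}\geq k^{-1/22},\qquad T/k\leq T^{-5/6}\leq\rho^{10}.
\end{equation}

\subsection{Differencing}
The following lemma is a version of van der Corput's fourth derivative test in
which the shifts are multiples of $c_1$ and $c_2$, as in the $q$-analogue of
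his method \cite{HB}.

\begin{lem}\label{lem:vdc}
Let $\alpha,\beta$ be bounded by $1$ and periodic modulo $c_1,c_2$
respectively. Let $I$ be an interval of length at most $N$, and let
$\Psi\in C^4(I)$ be real, with $0<\Lambda\leq|\Psi^{(4)}|\leq2\Lambda$. Let
$H\geq1$ be an integer with $H^2\max(c_1,c_2)\leq N$, and put
$M=c_1c_2\Lambda H^3$. Then
\[
\Big|\sum_{\substack{\mathbf d\in\mathcal D\\ C\in I}}
\alpha(d_1)\beta(d_2)e^{i\Psi(C)}\Big|^4
\ll N^4\Big(\frac1{H^2}+gM^{1/2}+\frac1{NM^{1/2}}\Big).
\]
\end{lem}

\begin{proof}
Denote the sum by $\Sigma$, and let $K=\mathbf 1_Ie^{i\Psi}$. Since $g\leq N$,
there are $O(N)$ elements of $\mathcal D$ for which $C$ lies in a given
interval of length $O(N)$. Shifting $d_2$ by $r$ changes $C$ by $c_1r$, so
\[
\Sigma=\frac1H\sum_{\mathbf d}\alpha(d_1)\sum_{r=0}^{H-1}\beta(d_2+r)K(C+c_1r).
\]
By the Cauchy--Schwarz inequality,
\[
|\Sigma|^2\ll\frac{N^2}H+\frac NH\sum_{0<|r|<H}|\Sigma_r|,\qquad
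\Sigma_r=\sum_{\mathbf d}\beta(d_2+r)\overline{\beta(d_2)}K_r(C),
\]
where $K_r(C)=K(C+c_1r)\overline{K(C)}$. The coefficients in $\Sigma_r$ depend
only on $d_2$. We repeat the argument with $H^2$ shifts of $d_1$, and get
\[
|\Sigma_r|^2\ll\frac{N^2}{H^2}+\frac N{H^2}\sum_{0<|r'|<H^2}|\Sigma_{r,r'}|,
\]
where
\[
\Sigma_{r,r'}=g\sum_{n\in\Z}K_r(gn+c_2r')\overline{K_r(gn)} .
\]
Together these give
\begin{equation}\label{eq:AA}
|\Sigma|^4\ll\frac{N^4}{H^2}
+\frac{N^3}{H^3}\sum_{0<|r|<H}\ \sum_{0<|r'|<H^2}|\Sigma_{r,r'}| .
\end{equation}

The sum over $n$ is an exponential sum over an interval of length at most
$N/g$. The second derivative of its phase is
\[
g^2\int_0^{c_1r}\!\!\int_0^{c_2r'}\Psi^{(4)}(gn+t+t')\,dt'\,dt,
\]
which has absolute value between $\lambda=g^2c_1c_2|rr'|\Lambda$ and
$2\lambda$. The second derivative test \cite[Theorem 2.2]{GK} gives
$\Sigma_{r,r'}\ll N\lambda^{1/2}+g\lambda^{-1/2}$. Inserting this in
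\eqref{eq:AA} and summing over $r$ and $r'$ proves the lemma.
\end{proof}

\subsection{The phase}
Restrict $\vartheta$ to one of the four quadrants and let
$s=|\sin\vartheta|=|C|/Q$. Since $k$ is even, \eqref{eq:Phi} shows that
$\Phi(\vartheta)\equiv\pm G(s)\pmod{2\pi}$, where
\[
G(s)=k\arcsin s+B\frac{\sqrt{1-s^2}}s\pm\frac As
\]
and both signs depend only on the quadrant.

\begin{lem}\label{lem:phase}
If $s>0$ and $1-s^2\geq\rho^2$, then for large $k$
\[
c_1c_2|G^{(4)}(s)|\ll\frac{kT}{s^5(1-s^2)^{5/2}},\qquad
\frac d{ds}\big(s^5G^{(4)}(s)\big)\gg ks^5 .
\]
\end{lem}

\begin{proof}
Put $u(s)=\arcsin s+(\sqrt{1-s^2}-1)/s$, so that
\[
G(s)=\frac{B\pm A}s+Bu(s)+(k-B)\arcsin s .
\]
We have $|k-B|\leq k\omega$ and $c_1c_2(A+B)\ll kT$. Since
$u'(s)=(1-\sqrt{1-s^2})/s^2$, the binomial series gives
\[
u(s)=\sum_{n\geq0}u_ns^{2n+1},\qquad
\arcsin s=\sum_{n\geq0}2(n+1)u_ns^{2n+1},
\]
with positive coefficients $u_n\asymp(n+1)^{-5/2}$. Consequently
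\[
u^{(4)}(s)\ll(1-s^2)^{-5/2},\qquad
\big(s^5u^{(4)}(s)\big)'\asymp s^5(1-s^2)^{-7/2},
\]
and the same estimates hold for $\arcsin s$ with an extra factor
$(1-s^2)^{-1}$. By \eqref{eq:rho} we have $\omega/(1-s^2)=o(1)$, so the term
$(k-B)\arcsin s$ is negligible in both assertions. Finally, $(B\pm A)/s$
contributes the constant $24(B\pm A)$ to $s^5G^{(4)}(s)$. The lemma follows.
\end{proof}

\subsection{Terms which are estimated trivially}
We have $|\sin2\vartheta|^{-1}\ll|\sin\vartheta|^{-1}+|\cos\vartheta|^{-1}$ and
$\cos^2\vartheta\geq(Q-|C|)/Q$. Recall that $C$ runs over the multiples of $g$,
each taken $g$ times. Summing over the terms of \eqref{eq:S}, and treating the
largest value of $|C|$ separately, we find for $0<\eta\leq1$ that
\begin{equation}\label{eq:trivial}
\sum\frac1{|\sin\vartheta|}\ll LT,\qquad
\sum_{|\cos\vartheta|\leq\eta}\frac1{|\cos\vartheta|}
\ll\eta T+g\sqrt{\frac T{\{Q\}}} .
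\end{equation}
Since $\sum_{c_1,c_2}g\ll LT$, the last term contributes
$O(LT^{3/2}\{Q\}^{-1/2})$ in total, and we disregard it from now on. Each pair
$(c_1,c_2)$ then contributes $O(LT)$. This proves the proposition when
$\rho\geq1/10$, so we assume that $\rho<1/10$. In particular
$k/T^3=\rho^{14}$.

Each of the following sets of terms contributes $O(L\rho T^2)$.
\begin{enumerate}
\item Those with $\min(c_1,c_2)<\rho\sqrt T$ or $g>1/\rho$, since there are
$O(\rho T)$ such pairs $(c_1,c_2)$.
\item Those with $|\sin\vartheta|<\rho$, since by \eqref{eq:support} and
$\rho\sqrt T\geq1$ they are nonzero for only $O(\rho T)$ pairs.
\item Those with $|\cos\vartheta|<\rho$, by \eqref{eq:trivial} with
$\eta=\rho$.
\end{enumerate}

\subsection{The remaining terms}
We divide the remaining values of $\vartheta$ into $O(L)$ arcs, each within a
single quadrant, on which $|\sin\vartheta|\asymp\sigma$ and
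$|\cos\vartheta|\asymp\eta$. Here one of $\sigma,\eta$ equals $1$ and the other
lies in $[\rho,1]$. Fix such an arc and put $\tau=\sigma\eta$, so that
$\rho\leq\tau\leq1$. Fix also a pair $(c_1,c_2)$ with $c_1,c_2\geq\rho\sqrt T$
and $g\leq1/\rho$.

Let $\Psi(C)=\pm G(|C|/Q)$ be the phase on this arc, let $N$ be a sufficiently
large constant multiple of $\sigma\eta^2T$, and let
\[
H=\lfloor(\tau/\rho)^2\rfloor .
\]
Then $C$ runs over an interval of length at most $N$. By \eqref{eq:rho} we have
$H^2\leq\tau^2T^{1/3}$, so $H^2\max(c_1,c_2)\leq N$. Lemma~\ref{lem:phase}
gives
\begin{equation}\label{eq:upper}
c_1c_2|\Psi^{(4)}(C)|\ll kT^{-3}\tau^{-5}=\rho^{14}\tau^{-5}.
\end{equation}

Consider first those $C$ for which
\begin{equation}\label{eq:lower}
c_1c_2|\Psi^{(4)}(C)|\geq\rho^{-4}T^{-2}
\end{equation}
fails. For them $|s^5G^{(4)}(s)|\ll\sigma^5T\rho^{-6}$, because
$c_1c_2\geq\rho^2T$. By the second part of Lemma~\ref{lem:phase} and
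\eqref{eq:rho}, this confines $s$ to an interval of length
$\ll T\rho^{-6}/k\leq\rho^4$. The contribution of these terms to $S(c_1,c_2)$
is therefore
\begin{equation}\label{eq:flat}
\ll(\rho^4T+g)/\tau\ll\rho T .
\end{equation}

On our arc, the functions $G^{(4)}(s)$, $\re Z$, $\im Z$ and $\sin2\vartheta$
are rational functions of $\tan(\vartheta/2)$ of bounded degree. Hence the arc
splits into $O(1)$ pieces on which all of them are monotone. So the set where
\eqref{eq:lower} holds is a disjoint union of $O(L)$ intervals, on each of
which $\Lambda\leq|\Psi^{(4)}|\leq2\Lambda$ for some $\Lambda$. With
$M=c_1c_2\Lambda H^3$, the bounds \eqref{eq:upper} and \eqref{eq:lower} give
\[
M\ll\rho^{14}\tau^{-5}(\tau/\rho)^6\leq\rho^8,\qquad
NM^{1/2}\gg\tau^2T\cdot\rho^{-2}T^{-1}H^{3/2}\geq H^2 .
\]
By Lemma~\ref{lem:vdc}, for every subinterval $I$ of one of these intervals,
\[
\sum_{\substack{\mathbf d\in\mathcal D\\ C\in I}}
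\alpha(d_1)\beta(d_2)e^{i\Psi(C)}\ll g^{1/4}N\rho/\tau .
\]

By piecewise monotonicity and \eqref{eq:support}, the weight
$\psi(Z(\vartheta))/|\sin2\vartheta|$ has supremum and total variation
$O(\sqrt T/(c_1\tau))$ on the arc. We sum by parts and use
$N/\tau^2\asymp T/\sigma$. The contribution of the arc to $S(c_1,c_2)$,
including \eqref{eq:flat}, is then
\begin{equation}\label{eq:one pair}
\ll L\,g^{1/4}\,\frac{\sqrt T}{c_1}\cdot\frac{\rho T}\sigma .
\end{equation}

It remains to sum over $c_1$ and $c_2$. By \eqref{eq:support}, for a given
$c_1$ the arc contributes only when $c_2$ lies in an interval of length
$O(\sigma\sqrt T)$. As $g\leq1/\rho\leq\sigma\sqrt T$ by \eqref{eq:rho}, this
interval contains $O(\sigma\sqrt T/g)$ multiples of $g$. So the sum of
\eqref{eq:one pair} over the pairs in question is
\[
\ll L\rho T^2\sum_{g\geq1}g^{-3/4}
\sum_{\substack{c_1\leq c_0\sqrt T\\ g\mid c_1}}\frac1{c_1}\ll L^2\rho T^2 .
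\]
Adding up the $O(L)$ arcs proves Proposition~\ref{prop:sum}. \qed

\section{Back to mass and zeros}\label{sec:back}

\subsection{Proof of Theorem~\ref{thm:que}}
The hypotheses give $T\to\infty$, and $T\leq k^{6/11}$ for large $k$. We insert
Proposition~\ref{prop:sum} in \eqref{eq:E} and use $V\leq1$. The square $U^2$
has measure $O(\omega^2)$ with respect to $dy_1\,dy_2/(y_1y_2)$. For fixed
$y_2$ we have $|dy_1/y_1|=2|dQ/Q|$, and $Q$ runs over an interval of length
$O(\omega T)$. Hence
\[
\iint_{U^2}\{Q\}^{-1/2}\,\frac{dy_1\,dy_2}{y_1y_2}
\ll\omega^2\big(1+(\omega T)^{-1/2}\big),
\]
and so $\mathcal E\ll L^5k^{-1}(\rho T^2+T^{3/2}+Tk^{1/4})$. By \eqref{eq:N},
\[
\frac{\mathcal E}{\mathcal N}
\ll L^5\bigg(\Big(\frac{m^{11}}{k^{17}}\Big)^{1/14}+k^{-5/22}\bigg)=o(1).
\]
Together with \eqref{eq:split} and \eqref{eq:main}, this shows that
\begin{equation}\label{eq:limit}
\int_X\phi\,d\mu_{P_{k,m}}\longrightarrow\frac3\pi\int_X\phi\,d\mu
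\end{equation}
for every $\phi$ of the form \eqref{eq:test}.

Any $\phi\in C_c(X)$ equals $\sum_\gamma\psi(\gamma z)$ for some
$\psi\in C_c(\Gamma_\infty\backslash\HH)$. Such a $\psi$ is a uniform limit of
linear combinations of functions $\mathbf 1_J(y)e(hx)$, with all the $J$ inside
one compact interval $J_0$. The error of approximation is controlled by
\eqref{eq:limit} with $J=J_0$ and $h=0$. Thus \eqref{eq:limit} holds for all
$\phi\in C_c(X)$, and since the limit is a probability measure, the mass is
equidistributed. For any sequence of cusp forms of growing weight,
equidistribution of the mass implies equidistribution of the zeros
(\cite{Ru05}; see also \cite{Ki2}). This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:limits}}
Weak convergence of probability measures on $\overline X$ is metrizable. By
Theorem~\ref{thm:dense} and the continuity of $f\mapsto\mu_f$ and
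$f\mapsto\nu_f$, it suffices to find one sequence of nonzero forms in $S_k(\R)$
whose zero distributions tend to $\nu$, and another whose masses tend to $\nu$.

For the zeros, note that $\nu$ is invariant under complex conjugation on the
$j$-sphere. So there are real polynomials of degree $\ell-1$ whose normalized
root counting measures tend to $\nu$ as $\ell\to\infty$. We take these as the
Faber polynomials in \eqref{eq:faber}.

For the mass, by a diagonal argument it is enough to treat a dense set of
$\iota$-invariant measures. We may therefore assume that
$\nu=\sum_{n}t_n\delta_{w_n}$ is a finite sum, invariant under $\iota$, with
the $w_n$ distinct points in the interior of the standard fundamental domain.
For $w\in\HH$ put
\[
\kappa_w(z)=\Big(\frac{2i\sqrt{\im w}}{z-\bar w}\Big)^k,\qquad
R_w(z)=\sum_{\gamma\in\Gamma}\frac{\kappa_w(\gamma z)}{(cz+d)^{k}} .
\]
In terms of the hyperbolic distance,
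\begin{equation}\label{eq:peak}
y^{k/2}|\kappa_w(z)|=\Big(\cosh\frac{\dist(z,w)}2\Big)^{-k},\qquad
\int_\HH y^k|\kappa_w|^2d\mu=\frac{4\pi}{k-1}.
\end{equation}
The form $R_w\in S_k$ is a multiple of the Bergman kernel:
\begin{equation}\label{eq:bergman}
\ip f{R_w}=\frac{4\pi}{k-1}(\im w)^{k/2}f(w),\qquad f\in S_k .
\end{equation}

Let $f=\sum_n\sqrt{t_n}\,R_{w_n}$. Since
$\overline{R_w(-\bar z)}=R_{-\bar w}(z)$, we have $f\in S_k(\R)$. By
\eqref{eq:peak}, on a small fixed disc about $w_n$ the function
$y^{k/2}|f-\sqrt{t_n}\,\kappa_{w_n}|$ is exponentially small in $k$. It follows
from \eqref{eq:bergman} that $\ip ff\sim4\pi/(k-1)$, and then from
\eqref{eq:peak} that the $\mu_f$-measure of every sufficiently small disc about
$w_n$ tends to $t_n$. As $\sum_nt_n=1$, we conclude that $\mu_f\to\nu$. \qed

\end{document}
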